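# Distributed Variational Quantum Optimisation without Bell Pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The QESTO ansatz of Matwiejew, Elahi and Varetto couples quantum processors through one persistent Bell pair per distributed edge, and was found numerically to outperform partitioned and monolithic QAOA. Here we replace the Bell pairs with locally prepared input states, or *seeds*, and prove guarantees for every instance and depth. On bipartite processor networks, which include both QESTO benchmark layouts, one classical bit per distributed edge suffices to match or beat QESTO at the same depth in expected cost, feasible probability or probability of an optimal solution. With no communication, seeds can replace any shared state on any network while preserving local costs and at most doubling the boundary mismatch cost. This factor of two is sharp. Local amplitude amplification then gives a quadratic speed-up in finding boundary-consistent solutions. Finally, we give Wang tile-matching instances that a seeded circuit solves with certainty at depth three, while QESTO has exponentially small success probability at every depth.

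## I. Introduction

Spreading an optimisation problem over several quantum processing units (QPUs) leaves some cost terms straddling two devices. In the Quantum Approximate Optimisation Algorithm (QAOA) [1], each such term needs a remote gate in every layer, and teleporting these gates consumes a Bell pair each time [2].

QESTO [3] lowers this cost to one Bell pair per distributed edge, independent of depth. In simulations of weighted Wang tile-matching, it beat partitioned QAOA from depth two onwards and monolithic QAOA at the greatest depth tested. Those results give no performance guarantee, and they leave open how much of the gain requires entanglement.

Other approaches make different trade-offs. Circuit cutting removes remote gates at a sampling overhead exponential in the number of cuts [4], [5]. Mean-field methods replace remote terms with classical fields and are supported by numerical evidence [6], [7]. The factor-graph algorithm of [8] has a proven Grover-type running time but consumes Bell pairs. The protocol of [9] adjusts a pre-shared entangled state and then runs local circuits.

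We introduce a *seeded ansatz* that keeps QESTO's local circuits and shares no entanglement between QPUs. We prove four results.

1. One classical bit per edge is at least as good as one Bell pair per edge, at the same depth and angles (Theorem 1).
2. With no communication, removing entanglement at most doubles each boundary mismatch probability, and two is the best constant for general local circuits (Theorem 2).
3. A boundary-consistent target that QESTO hits with probability $F$ can be reached with certainty in $O(\sqrt{m/F})$ circuit calls on each of $m$ non-communicating QPUs (Theorem 3).
4. The improvement over QESTO can be exponential, however deep QESTO is made (Theorem 4).

As in [3], we compare ansätze at well-chosen parameters and do not bound the cost of training.

Theorem 1 applies the familiar equivalence between measuring half of an entangled state and preparing the steered state [10], [11]. Theorem 2 uses the recovery states of Barnum and Knill [12], a norm inequality of the kind in [13] and [14, Lemma 2.9], and conditioning on measurement outcomes as in [15]. To our knowledge, the random-order construction and its sharp bound on arbitrary networks are new.

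Section II states the problem, Section III defines the ansatz and Section IV collects the tools. Section V proves the results, and Section VI concludes.

## II. Problem formulation

We use the problem class of [3]. Every vertex of a graph takes a value from a finite set and displays a binary label on each incident edge. The cost is a sum of vertex costs, plus a penalty $\lambda_e>0$ for each edge $e$ whose two labels differ. In Wang tile-matching, the graph is a grid and the values are tiles.

The vertices are divided among $m$ QPUs. Let $x_i\in\Omega_i$ be the configuration on QPU $i$, and let $C_i(x_i)$ collect the costs internal to that QPU. Write $\ell_e(x_i)$ for the label it displays on a distributed edge $e\in E_{\rm dist}$. Then $C=C_{\rm loc}+C_{\rm dist}$, where

$$
C_{\rm loc}=\sum_i C_i(x_i),\qquad
C_{\rm dist}=\sum_{e=\{i,j\}\in E_{\rm dist}}\lambda_e\,[\ell_e(x_i)\ne\ell_e(x_j)]. \tag{1}
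$$

Here $[\cdot]$ is an indicator. QPU $i$ meets $k_i$ distributed edges, and its labels on them form its *pattern* $s_i(x_i)\in\{0,1\}^{k_i}$. The *QPU graph* joins two QPUs when they share a distributed edge.

## III. Distributed ansatz

### A. Local circuits

QPU $i$ holds a problem register, initially in the uniform superposition over $\Omega_i$. It also holds a register $Q_i$ with one communication qubit per incident distributed edge.

Layer $r$ of the depth-$p$ circuit of [3] applies the phase $e^{-i\gamma_r^{(i)}C_i}$ and then a local mixer with angle $\beta_r^{(i)}$. Finally, controlled on the label $\ell$ of its edge, each communication qubit undergoes

$$
W_\ell=R_Z(-\phi_\ell)\,R_X(t_r)R_Z(\eta_r)R_X(t_r)\,R_Z(\phi_\ell),\qquad \phi_\ell=\tfrac{\pi}{2}-\pi\ell. \tag{2}
$$

After the last layer, the problem register is measured.

For fixed angles, this procedure is a measurement (POVM) $\{A^{(i)}_x\}_{x\in\Omega_i}$ on $Q_i$. If the communication registers start in the joint state $\rho$, the output distribution is

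$$
P_\rho(\mathbf x)=\operatorname{Tr}\Big[\rho\,\bigotimes_i A^{(i)}_{x_i}\Big]. \tag{3}
$$

We write $A^{(i)}(R)=\sum_{x\in R}A^{(i)}_x$ for $R\subseteq\Omega_i$. QESTO takes $\rho$ to be one Bell pair per distributed edge.

### B. Seeds

The seeded ansatz prepares each $Q_i$ locally, in a state that we treat as a variational parameter. It has two forms.

**Fixed seeds.** Each QPU prepares one state, and all QPUs run in parallel without communicating.

**Relayed seeds.** Suppose the QPU graph is bipartite, with classes called black and white. The black QPUs run first, on fixed seeds, and send each measured boundary label across its edge. White QPU $j$ receives a string $n\in\{0,1\}^{k_j}$, prepares a seed that depends on $n$, and runs its circuit.

Relaying uses one classical bit per distributed edge, and no qubit must stay coherent while the bits travel. Chains and rectangular grids of QPUs are bipartite.

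### C. Interpretation of the Bell pairs

Equation (2) gives $W_1=ZW_0Z$. When $\eta_r=0$, it reduces to

$$
W_\ell=\exp\big(i\,t_r(-1)^\ell\,Y\big). \tag{4}
$$

A communication qubit in a $Y$ eigenstate therefore acts as a classical field on the label.

**Proposition 1.** *If $p\le2$, or if every $\eta_r=0$, the output distribution of QESTO is a mixture of distributions produced by fixed seeds that are products of single-qubit states.*

*Proof.* The last application of (2) is controlled in the measurement basis, so it can be deleted. This settles $p=1$.

For $p=2$, write the remaining application as $W_0(W_0^\dagger W_1)^\ell$. The factor $W_0$ acts on a qubit that is never used again, so it can also be deleted. Each communication qubit then meets only operators that are diagonal in an eigenbasis of $W_0^\dagger W_1$. When every $\eta_r=0$, the same holds for the $Y$ basis by (4).

In either case, measuring the communication qubits in that basis at the start does not change the output distribution, and it leaves them in a product state. ∎

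The depth-two gain reported in [3] thus needs only shared classical randomness. At greater depth the operators need not commute, and different arguments are required.

## IV. Methods

We use the figures of merit of [3]:

- the expected cost $\langle C\rangle$, of which the normalised optimality gap $g$ is an increasing affine function;
- the probability $P_{\rm feas}$ that no edge is mismatched;
- the probability $P_{\rm opt}$ of a globally optimal solution.

For a state $\alpha$ and a Hermitian operator $L$, define $\|L\|_\alpha^2=\operatorname{Tr}(\alpha^{1/2}L\,\alpha^{1/2}L)$. The Wigner–Yanase theorem [16] states that this quantity is concave in $\alpha$. Norms without a subscript are operator norms.

**Lemma 1.** *Let $\omega$ be a bipartite state with marginals $\alpha$ and $\beta$. For Hermitian $L$ and $M$,*

$$
\operatorname{Tr}[\omega(L\otimes M)]\le\tfrac12\big(\|L\|_\alpha^2+\|M\|_\beta^2\big).
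$$

*Proof.* Purify $\omega$ with a system $E$, and group $E$ with the second party. Let $\beta'$ be the marginal on this enlarged party, and set $M'=M\otimes I_E$. In a Schmidt decomposition $\sum_a\sqrt{w_a}\,|a\rangle|a'\rangle$,

$$
\operatorname{Tr}[\omega(L\otimes M)]=\sum_{a,b}\sqrt{w_aw_b}\,L_{ab}M'_{a'b'}\le\|L\|_\alpha\|M'\|_{\beta'},
$$

by Cauchy–Schwarz.

Conjugating $\beta'$ by a unitary on $E$ leaves $\|M'\|_{\beta'}$ unchanged. Averaging over such unitaries turns $\beta'$ into $\beta\otimes I/\dim E$. Concavity then gives $\|M'\|_{\beta'}\le\|M\|_\beta$. The inequality $uv\le(u^2+v^2)/2$ completes the proof. ∎

**Lemma 2 (exact amplitude amplification [17]).** *Suppose a unitary circuit outputs an element of a marked set with known probability $a\ge\delta>0$. A marked element can be obtained with certainty using at most $\pi/(2\sqrt\delta)+2$ calls to the circuit and its inverse.*

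*Proof.* Let $2R+1$ be the least odd integer that is at least $\pi/(2\sqrt\delta)$. Then $\sin^2\frac{\pi}{4R+2}\le\delta$. Rotating one ancilla, and including it in the marking condition, lowers the marked probability to exactly $\sin^2\frac{\pi}{4R+2}$. Then $R$ Grover iterations raise it to one, using $2R+1$ calls in total. ∎

## V. Results and discussion

### A. One classical bit in place of each Bell pair

**Theorem 1.** *Let the QPU graph be bipartite. For every instance, depth and choice of angles, and for each of $\langle C\rangle$, $P_{\rm feas}$ and $P_{\rm opt}$, there are pure relayed seeds that perform at least as well as QESTO at the same depth and angles.*

*Proof.* No Bell pair joins two black QPUs, so their communication registers are jointly maximally mixed. Giving them independent, uniformly random basis states as seeds therefore reproduces QESTO's distribution $P(z)$ of the joint black output $z$. Let $n_j(z)$ be the labels displayed to white QPU $j$.

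*Expected cost.* Define

$$
D_j(x,n)=C_j(x)+\sum_{e\ni j}\lambda_e[\ell_e(x)\ne n_e],\qquad H_j(n)=\sum_xD_j(x,n)A^{(j)}_x.
$$

Every distributed edge has exactly one white endpoint, so

$$
C=\sum_{i\ \rm black}C_i(x_i)+\sum_{j\ \rm white}D_j(x_j,n_j(z)).
$$

Let $\rho_j(n)$ be the state of $Q_j$ in QESTO after the black QPUs have measured, conditioned on $n_j(z)=n$. Using $\rho_j(n)$ as the seed reproduces the joint distribution of $(n_j,x_j)$, and hence reproduces $\langle C\rangle$ exactly. Using a ground state of $H_j(n)$ instead lowers $\langle C\rangle$ by

$$
\sum_{j\ \rm white}\sum_n\Pr[n_j=n]\,\Big(\operatorname{Tr}[\rho_j(n)H_j(n)]-\lambda_{\min}(H_j(n))\Big)\ \ge\ 0. \tag{5}
$$

*The two probabilities.* Both events have the form

$$
z\in\mathcal Z\quad\text{and}\quad x_j\in R_j(n_j(z))\ \text{ for every white } j.
$$

For feasibility, $\mathcal Z$ contains the black outputs with no internal mismatch, and $R_j(n)$ contains the configurations with pattern $n$ and no internal mismatch. For optimality, $\mathcal Z$ contains the black outputs that extend to a global optimum, and $R_j(n)$ contains the minimisers of $D_j(\cdot,n)$.

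Whatever the white state conditioned on $z$ may be, QESTO achieves the event with probability at most

$$
\sum_{z\in\mathcal Z}P(z)\prod_{j\ \rm white}\big\|A^{(j)}(R_j(n_j(z)))\big\|.
$$

Seeding QPU $j$ with a top eigenvector of $A^{(j)}(R_j(n))$ attains this value.

In all three cases, the figure of merit is an average over the random black seeds. Some fixed choice of basis states is therefore at least as good. ∎

By (5), the improvement in cost is strict unless every steered state that occurs already lies in the corresponding ground space.

The expected-cost statement extends to any network and any shared state if more bits are allowed. Run the QPUs in sequence, let each broadcast its pattern, and seed each with its state conditioned on the earlier patterns. By induction, every $x_j$ has the original joint distribution with the earlier patterns. These distributions determine the expectation of (1).

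Theorem 1 applies instance by instance to the two-QPU benchmarks of [3]. That paper reports mean gaps of $0.09$ on $2\times2$ grids at $p=5$ and $0.79$ on $2\times4$ grids at $p=8$. The corresponding values for monolithic QAOA are $0.56$ and $1.04$. The QESTO values are therefore upper bounds on the optimal mean gaps of the relayed ansatz, which sends two classical bits and uses no Bell pairs.

### B. No communication

In this subsection and the next, the network, the shared state $\rho$ and the local circuits are arbitrary. The labels may come from any finite alphabet. Write $\mu_e(\rho)$ for the probability that the distributed edge $e$ is mismatched.

**Theorem 2.**

*(a) For any configuration $\mathbf x$, some pure fixed seeds output $\mathbf x$ with probability at least $P_\rho(\mathbf x)$. In particular, $P_{\rm opt}$ is matched or improved whenever the optimum is unique.*

*(b) There is a fully separable state $\sigma$ that gives each QPU the same output distribution as $\rho$, and satisfies $\mu_e(\sigma)\le2\mu_e(\rho)$ on every distributed edge. Consequently, some pure fixed seeds achieve*

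$$
\langle C\rangle\le\langle C_{\rm loc}\rangle_\rho+2\langle C_{\rm dist}\rangle_\rho. \tag{6}
$$

*(c) For general local circuits, the constant 2 in (6) cannot be lowered, even with two QPUs and binary labels.*

*Proof of (a).* By (3), $P_\rho(\mathbf x)\le\prod_i\|A^{(i)}_{x_i}\|$. Top eigenvectors attain this bound.

*Proof of (b).* Draw a uniformly random order of the QPUs and, independently, a reference outcome $\mathbf x\sim P_\rho$. Let $B(i)$ be the set of QPUs that precede $i$. Let $\alpha_i$ be the state of $Q_i$ conditioned on the outcomes $x_{B(i)}$. Define the seed

$$
\sigma_i=\frac{\alpha_i^{1/2}A^{(i)}_{x_i}\alpha_i^{1/2}}{\operatorname{Tr}(\alpha_iA^{(i)}_{x_i})}, \tag{7}
$$

and let $\sigma$ be the average of $\bigotimes_i\sigma_i$ over the order and $\mathbf x$. Write $y_i$ for the output of QPU $i$ on its seed.

Conditioned on the order and on $x_{B(i)}$,

$$
\Pr[x_i=x,\ y_i=y]=\operatorname{Tr}\big(\alpha_i^{1/2}A^{(i)}_x\alpha_i^{1/2}A^{(i)}_y\big). \tag{8}
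$$

Summing over $x$ gives $\operatorname{Tr}(\alpha_iA^{(i)}_y)$. Hence, for every order,

$$
(x_{B(i)},y_i)\ \text{ has the same distribution as }\ (x_{B(i)},x_i). \tag{9}
$$

This proves the claim about single-QPU distributions.

Now fix an edge $e=\{i,j\}$ and an order in which $i$ precedes $j$. The triangle inequality gives

$$
[\ell_e(y_i)\ne\ell_e(y_j)]\le[\ell_e(y_i)\ne\ell_e(x_i)]+[\ell_e(x_i)\ne\ell_e(y_j)]. \tag{10}
$$

Since $i\in B(j)$, equation (9) shows that the second term has expectation $\mu_e(\rho)$.

For the first term, put $B=B(i)$ and condition on $x_B$. Let $\omega$ be the conditional state of $Q_iQ_j$, with marginals $\alpha$ and $\beta$. Let $L_c$ and $M_c$ be the measurement operators for QPUs $i$ and $j$ to display label $c$ on $e$. By (8), the first term has conditional expectation $1-\sum_c\|L_c\|_\alpha^2$.

Pair this order with the one obtained by exchanging $i$ and $j$. In the new order, the earlier endpoint is $j$, and its set of predecessors is the same set $B$. The corresponding term has conditional expectation $1-\sum_c\|M_c\|_\beta^2$.

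By Lemma 1, the average over the two orders is at most

$$
1-\sum_c\operatorname{Tr}[\omega(L_c\otimes M_c)]=\Pr[\ell_e(x_i)\ne\ell_e(x_j)\mid x_B].
$$

Averaging over $x_B$ and over all pairs of orders bounds the first term by $\mu_e(\rho)$ as well. Thus $\mu_e(\sigma)\le2\mu_e(\rho)$.

It follows that $\sigma$ satisfies (6). Since $\sigma$ is a mixture of pure product states and the cost is linear in the state, one of those product states also satisfies (6).

*Proof of (c).* Give each of two QPUs $N\ge2$ binary vertices, and join corresponding vertices by edges with unit penalty. Let each label equal the vertex value, and set all local costs to zero.

Let $u\in\mathbb C^N$ be the uniform unit vector, and let $\Pi=I-|u\rangle\langle u|$. Each QPU measures the space $u^\perp$ with operators $A_a=\Pi|a\rangle\langle a|\Pi$, for $a=1,\dots,N$. It outputs the string with a single 1 in position $a$. Outcomes $a$ and $b$ then cost $2[a\ne b]$.

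The maximally entangled state in a real basis of $u^\perp$ gives $P(a,b)=\Pi_{ab}^2/(N-1)$. Since $\Pi_{aa}=1-1/N$, we obtain $\Pr[a\ne b]=1/N$.

With any seed, each outcome has probability at most $\|A_a\|=1-1/N$. The vector of outcome probabilities therefore has squared Euclidean norm at most $(1-1/N)^2+1/N^2$. By Cauchy–Schwarz, any two seeds give

$$
\Pr[a\ne b]\ge\frac2N-\frac2{N^2}.
$$

The cost ratio is at least $2-2/N$, which tends to 2. ∎

The bound in (b) does not depend on the number of QPUs, the size of the cut or the amount of entanglement. The example in (c) uses a general measurement, and we do not claim that QESTO's circuits attain the factor two.

### C. Local amplification

Amplifying a global event of an entangled ansatz in the usual way requires reflections across QPUs. With suitable seeds, local reflections suffice.

**Theorem 3.** *Fix a threshold $\theta$, and let $F=P_\rho[C\le\theta\text{ and }C_{\rm dist}=0]>0$. There are pure fixed seeds and local marking rules with which the QPUs, running in parallel without communication, output such a solution with certainty. Each QPU makes at most $\frac\pi2\sqrt{m/F}+2$ calls to its circuit and its inverse.*

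*Proof.* Set $\delta=F/m$. For QPU $i$, a pattern $s$ and a cost $c$, define

$$
R_i(s,c)=\{x\in\Omega_i:\ s_i(x)=s,\ C_i(x)\le c\}.
$$

Let $c_i(s)$ be the least $c$ for which $\|A^{(i)}(R_i(s,c))\|\ge\delta$, or $\infty$ if there is none. Call $x_i$ *exceptional* if $C_i(x_i)<c_i(s_i(x_i))$. For each pattern, the measurement operators of its exceptional configurations sum to an operator of norm less than $\delta$.

Condition on the outputs of all QPUs other than $i$. These determine the only pattern with which QPU $i$ can match all its neighbours. Whatever the conditional state of $Q_i$, the probability of an exceptional output with this pattern is less than $\delta$. Hence

$$
P_\rho[C_{\rm dist}=0\text{ and some }x_i\text{ is exceptional}]<m\delta=F.
$$

There is therefore a configuration $\mathbf x$ with $C(\mathbf x)\le\theta$, with $C_{\rm dist}(\mathbf x)=0$, and with no exceptional component.

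Put $s_i=s_i(x_i)$, so that $c_i(s_i)\le C_i(x_i)$. QPU $i$ marks the set $R_i(s_i,c_i(s_i))$, and uses a top eigenvector of the corresponding operator as its seed. Its marked probability is at least $\delta$, so Lemma 2 produces a marked output with certainty.

The combined output has the same patterns as $\mathbf x$, so all distributed edges match. Its cost is at most $\sum_ic_i(s_i)\le C(\mathbf x)\le\theta$. ∎

Repeating QESTO needs $1/F$ shots on average for the same task, so the dependence on $F$ improves quadratically. Unlike Theorems 1 and 2, this uses a deeper coherent circuit. Each iteration also needs a local cost comparison and a local reflection. Besides its seed, each QPU has one pattern, one threshold and one ancilla angle as parameters.

### D. An exponential separation

Consider a grid with $h$ rows and $m\ge2$ columns, and one column per QPU. There are two tiles, $x\in\{0,1\}$. Tile $x$ displays $x$ on its left and right sides, and $0$ on its top and bottom. All penalties equal one.

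Fix $b\in\{0,1\}^h$. In row $q$ of the first column, the placement cost is $[x\ne b_q]$. All other placement costs vanish. We use the Hamming-graph mixer of [3], which here is generated by $\sum_vX_v$.

The cost of row $q$ is the number of changes in the sequence $(b_q,x_{q1},\dots,x_{qm})$. The optimum is unique and has cost zero.

**Theorem 4.** *On these instances the following hold.*

*(a) At every depth and for all angles, QESTO has $P_{\rm opt}\le2^{-h\lfloor m/2\rfloor}$ and $\langle C\rangle\ge\frac h2\lfloor m/2\rfloor$.*

*(b) Monolithic QAOA of depth $p\ge1$ satisfies the same bounds with $\lfloor m/(2p+1)\rfloor$ in place of $\lfloor m/2\rfloor$.*

*(c) Fixed single-qubit seeds give $P_{\rm opt}=1$ at depth three.*

*(d) For $m=2$, relayed single-qubit seeds give $P_{\rm opt}=1$ at depth two, with angles and a seed rule that do not depend on $b$.*

*Proof.* Suppose the entries in some $J$ columns are independent and uniform. Then $P_{\rm opt}\le2^{-hJ}$. Deleting terms from a sequence cannot increase its number of changes, so also $\langle C\rangle\ge hJ/2$. We find such columns for (a) and (b).

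(a) No Bell pair joins two even columns, so their communication qubits are jointly maximally mixed. Their local costs vanish.

For a vertex $v$ in an even column, consider the operator that applies $X$ to $v$ and $Z$ to each of its communication qubits. It preserves the initial state of the even columns. It commutes with the mixer and, because $W_1=ZW_0Z$, with the controlled operations (2).

The output distribution on the even columns is thus invariant under flipping any one entry. It is therefore uniform, and $J=\lfloor m/2\rfloor$.

(b) We use the symmetry and light-cone argument of [18]. The rows evolve independently. Within a row, the Heisenberg evolution of $Z_j$ is supported within distance $p$ of column $j$.

Take $j$ to be a positive multiple of $2p+1$. These supports are disjoint and avoid the first column. Each evolved $Z_j$ is therefore odd under flipping the whole row, while the initial product state is invariant under that flip. The selected entries are independent and uniform.

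(c) Set all $\gamma_r^{(i)}$ and $\eta_r$ to zero, and take $t_1=t_2=\pi/8$ and $t_3=0$. Seed each communication qubit in row $q$ with the $Y$ eigenstate of eigenvalue $(-1)^{b_q}$.

By (4), each communication qubit applies $e^{i\pi(-1)^{b_q}Z/8}$ to its vertex in each of the first two layers. For $a\in\{0,1\}$, up to a global phase,

$$
e^{i\pi(-1)^aZ/4}|+\rangle=e^{-i\pi X/4}|a\rangle. \tag{11}
$$

An interior vertex has two communication qubits, so it reaches the state (11), with $a=b_q$, after one layer. Mixer angles $(0,-\pi/4,0)$ then leave it in $|b_q\rangle$. An end vertex has one communication qubit and reaches (11) after two layers. Mixer angles $(0,0,-\pi/4)$ leave it in $|b_q\rangle$.

(d) Take $t_1=\pi/4$, $t_2=0$ and $\eta_1=\eta_2=0$. Let the first QPU be black, with every communication qubit in the $Y=+1$ state. Its angles $\gamma_1=\pi/2$ and $\beta_1=-\pi/4$ prepare $|b\rangle$, and its remaining angles are zero.

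On receiving $n$, the second QPU seeds row $q$ with $Y=(-1)^{n_q}$. By (11), mixer angles $(0,-\pi/4)$ make it output $n$. ∎

Part (a) also covers partitioned QAOA, which is QESTO with $t_r=\eta_r=0$. These instances are classically easy, and serve only to separate the ansätze. They show that increasing the depth of QESTO need not bring it closer to the optimum, because a Bell pair cannot tell one QPU which labels its neighbour prefers.

### E. Comparison with entanglement-based ansätze

The table compares the resources used in one shot. Its guarantees hold at equal depth.

| Ansatz | Bell pairs | Classical bits between QPUs | Guarantee relative to QESTO |
|---|---|---|---|
| Gate-teleported QAOA [2] | $O(p\lvert E_{\rm dist}\rvert)$ | $O(p\lvert E_{\rm dist}\rvert)$ | none known |
| QESTO [3] | $\lvert E_{\rm dist}\rvert$ | 0 | reference |
| Relayed seeds | 0 | $\lvert E_{\rm dist}\rvert$ | no worse on bipartite networks |
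| Fixed seeds | 0 | 0 | bound (6); no worse for $p\le2$ |

Unlike circuit cutting [4], [5], Theorems 1 and 2 incur no sampling overhead. Unlike the mean-field heuristics [6], [7], they hold on every instance. Theorems 2 and 3 also cover other ways of preparing the shared state, such as that of [9], when the cost has the classical form (1).

The price is seed preparation and, for relaying, two consecutive stages of execution. A general pure seed has $2^{k_i+1}-2$ real parameters. On the benchmark layouts of [3], Theorem 1 needs a two-bit black seed and four two-qubit white seeds. This adds 24 real parameters, independent of depth.

For long cuts, the exponential size can be avoided at fixed depth.

**Proposition 2.** *Split a $k$-row Wang grid between two QPUs along a column boundary, with a fixed tile set and the Hamming-graph mixer. Each steered seed $\rho_j(n)$ in the proof of Theorem 1 can be prepared locally, with ancillas, using $k\,2^{O(p^2)}$ gates.*

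*Proof.* By the light cone, $\rho_j(n)$ depends only on the $p+1$ black columns nearest the cut. Consider the pure state of this strip and all the communication qubits after the black circuit, with the qubits grouped by row.

The initial state is a product over rows. Each cut between consecutive rows is crossed by at most $p(p+1)$ mismatch phases, each of operator Schmidt rank at most two. The state is therefore a matrix product state of bond dimension at most $2^{p(p+1)}$. Projecting onto the pattern $n$ acts row by row and cannot increase this dimension.

A matrix product state on $k$ sites can be generated by $k$ isometries, each acting on one site and a register of the bond dimension [19]. Here each isometry acts on $O(p^2)$ qubits and needs $2^{O(p^2)}$ gates. Discarding everything except the white communication qubits leaves $\rho_j(n)$. ∎

With random black basis states, these seeds reproduce QESTO's expected cost exactly, and they introduce no new variational parameters.

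## VI. Conclusion

We have shown that QESTO's optimised performance can be matched without entanglement between processors. On bipartite networks, one classical bit per distributed edge matches or improves each of its three figures of merit at equal depth, and the improvement can be exponential. Without communication, seeds lose at most a sharp factor of two in boundary mismatch cost on any network. With local amplification, they reach boundary-consistent solutions quadratically faster.

The results concern noiseless circuits whose seeds may be tuned to the instance. They do not exclude an advantage from entanglement when QPUs have private inputs that cannot inform the tuning, as in a Bell test. Open questions include how efficiently seeds can be trained, whether the seeds of Theorems 2 and 3 can be made small for large cuts, and whether one bit per edge suffices on non-bipartite networks.
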